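# A short proof of the Kanzieper–Akemann formula for the number of real eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanzieper and Akemann computed the probability that a real Gaussian $n\times n$ matrix has exactly $k$ real eigenvalues. We prove their formula, with its explicit Laguerre matrices, directly from the Gaussian density and for even and odd $n$ at once. The proof uses no Pfaffians and no skew-orthogonal polynomials, and it does not assume the joint eigenvalue density. Its main ingredient is that a Vandermonde determinant times a Gaussian is its own Fourier transform. Separately, we prove their Pfaffian integration theorem by a single row expansion.

## 1. Statements and background

Write $n=2m+\varepsilon$ with $\varepsilon\in\{0,1\}$. Let $M$ be an $n\times n$ matrix with independent standard real Gaussian entries, and let $p_{n,k}$ be the probability that it has exactly $k$ real eigenvalues. For a real matrix $X$, let $\ell(X)$ be its number of conjugate pairs of non-real eigenvalues. Put
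$$G_n(z)=\mathbb E\,z^{\ell(M)}=\sum_{\ell=0}^m p_{n,n-2\ell}\,z^\ell .$$

Define polynomials $\mathcal F_\ell$ by the formal identity
$$\sum_{\ell\ge0}\mathcal F_\ell(p_1,\dots,p_\ell)\,z^\ell=\exp\sum_{r\ge1}(-1)^{r-1}\frac{p_rz^r}{r}.\tag{1}$$
Expanding the exponential gives the sum over partitions used in [KA]. In the notation of that paper, $\ell!\,\mathcal F_\ell$ is the zonal polynomial $Z_{(1^\ell)}$.

Let $L_j^a(x)=\sum_{r=0}^j\binom{j+a}{j-r}(-x)^r/r!$ be the Laguerre polynomials, with $L_{-1}^a=0$. For integers $\alpha,\beta\ge0$ set
$$\varrho^{\rm even}_{\alpha\beta}=\int_0^\infty y^{2(\beta-\alpha)-1}e^{y^2}\operatorname{erfc}(y\sqrt2)\Big[(2\alpha+1)L_{2\alpha+1}^{2(\beta-\alpha)-1}(-2y^2)+2y^2L_{2\alpha-1}^{2(\beta-\alpha)+1}(-2y^2)\Big]dy,$$
$$\varrho^{\rm odd}_{\alpha\beta}=\varrho^{\rm even}_{\alpha\beta}-(-4)^{m-\beta}\frac{m!}{(2m)!}\frac{(2\beta)!}{\beta!}\,\varrho^{\rm even}_{\alpha m}.$$
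Let $\varrho=(\varrho_{\alpha\beta})_{0\le\alpha,\beta<m}$ be the matrix with the parity of $n$.

The main result of [KA] (Statements 1 and 2 there) is the following.

**Theorem A.** *For every $n\ge1$,*
$$G_n(z)=2^{-n(n-1)/4}\det(I+z\varrho).$$
*Equivalently, $p_{n,n-2\ell}=2^{-n(n-1)/4}\,\mathcal F_\ell(\operatorname{tr}\varrho,\dots,\operatorname{tr}\varrho^\ell)$.*

The two forms are equivalent by (1) and the formal identity $\det=\exp\operatorname{tr}\log$.

The main tool of [KA] is the Pfaffian integration theorem. We state it in the more general form of [BK].

**Theorem B.** *Let $\mu$ be any complex antisymmetric $n\times n$ matrix, and for $a_i\in\mathbb C^n$ write $[a_1,\dots,a_{2r}]=\operatorname{Pf}(a_i^{\mathsf T}\mu\, a_j)$. Let $\nu$ be a $\sigma$-finite or complex measure on a space $\Omega$. Let $u,v:\Omega\to\mathbb C^n$ be measurable, and suppose that*
$$N=\int(vu^{\mathsf T}-uv^{\mathsf T})\,d\nu$$
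*converges absolutely. Then for every $\ell\geq 1$,*
$$\int_{\Omega^\ell}[u(x_1),v(x_1),\dots,u(x_\ell),v(x_\ell)]\,d\nu^{\otimes\ell}=\ell!\,\mathcal F_\ell\Big(\tfrac12\operatorname{tr}(\mu N),\dots,\tfrac12\operatorname{tr}(\mu N)^\ell\Big).$$

To recover the version in [KA], take $\Omega=\mathbb C$, $u(z)=(q_j(z))_j$, $v(z)=(q_j(\bar z))_j$ and $\mu=-i\hat\mu$. The integrand is then $(2/i)^\ell$ times the Pfaffian of their kernel $K_n(x,y)=\frac12\sum q_j(x)\hat\mu_{jk}q_k(y)$ at $z_1,\bar z_1,\dots,z_\ell,\bar z_\ell$, and $\mu N$ is their matrix $\hat\sigma$.

### Previous proofs

The original proof of Theorem A, written out in [AK], starts from the joint eigenvalue density of Lehmann–Sommers [LS] and Edelman [E]. Edelman also found $p_{n,n}=2^{-n(n-1)/4}$. The real eigenvalues are integrated out with a Pfaffian formula for GOE averages of characteristic polynomials. This gives the intermediate Statement 3 of [KA], which we neither use nor reprove. Theorem B then removes the complex eigenvalues. Finally $\varrho$ is computed with GOE skew-orthogonal polynomials, separately for each parity.

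The shortest route I know in the literature comes from Sinclair [S], Forrester–Nagao [FN] and Sommers–Wieczorek [SW]. It is surveyed in [BF, §2] and is still used in recent work such as [BL]. It has four stages:

1. Derive the joint density in each sector with $k$ real eigenvalues.
2. Sum the sectors to a Pfaffian by de Bruijn's formulas [dB] or by Grassmann integration, adding a border when $n$ is odd.
3. Use parity to reduce the Pfaffian to a determinant.
4. Choose skew-orthogonal polynomials and evaluate the skew products.

With the polynomials of [FN], the last two stages give a different explicit determinant for even $n$ [KPTTZ].

The original proof of Theorem B takes dozens of pages [AK]. Borodin and Kanzieper [BK] gave two short proofs. The first quotes the identity between the square of a Fredholm Pfaffian and a Fredholm determinant [R], which carries the combinatorial content of the theorem. The second quotes three identities of Ishikawa and Wakayama and de Bruijn's formula, and reaches singular $\mu$ by a limit.

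### What is new

Theorems A and B are due to Kanzieper and Akemann. The contribution here is the proofs.

For Theorem A, one Fourier transform replaces all the Pfaffian and skew-orthogonal theory. It gives the following formula, which I have not found in the literature. Put
$$D(\xi)=\prod_{1\le i<j\le m}(\xi_j^2-\xi_i^2)^2\prod_{j=1}^m\xi_j^{2\varepsilon},\qquad g(x)=e^{x^2/2}-1.$$

**Proposition.** *There is a constant $c_n>0$ such that*
$$G_n(z)=c_n\int_{\mathbb R^m}D(\xi)\prod_{j=1}^m\big(1+z\,g(\xi_j)\big)\,e^{-\xi_j^2}\,d\xi .\tag{2}$$

From (2), the value of $p_{n,n}$ follows by scaling, without Selberg's or Mehta's integral. The matrix $\varrho^{\rm even}$ turns out to be the matrix of multiplication by $g$ in the even Hermite polynomials. The correction in $\varrho^{\rm odd}$ just makes a polynomial vanish at $0$.

The only outside tools are the change-of-variables formula, Fourier inversion, Andréief's identity and the basic formulas for Hermite polynomials. Section 2 proves the Proposition and Section 3 deduces Theorem A.

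For Theorem B, we use only that a Pfaffian is multilinear and alternating and can be expanded along a row. That proof is in Section 4 and is independent of the rest.

Several ingredients are borrowed. The decomposition into $2\times2$ blocks and its Jacobian are as in [SW, §2]. The sign cancellation in Step 1 is the elementary fact behind de Bruijn's formula. The Fourier eigenfunction in Step 2 is classical. The recursion in Section 4 is an analogue of the Faddeev–LeVerrier recursion; see [K, B] for related identities for Pfaffians of finite matrices.

## 2. Proof of the Proposition

The case $n=1$ is trivial, so let $n\ge2$. The symbol $\propto$ means equality up to a nonzero constant depending only on $n$. We write $\|X\|^2=\operatorname{tr}XX^{\mathsf T}$.

### Step 1. Reduce to $2\times2$ blocks

Let $\mathcal T$ be the space of real block upper triangular matrices with diagonal blocks $X_1,\dots,X_m$ of size $2$ and, if $n$ is odd, a last block $X_{m+1}$ of size $1$. The blocks may have real or non-real eigenvalues. Put
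$$R=\prod_{i<j}\ \prod_{\lambda\in\operatorname{spec}X_i}\ \prod_{\lambda'\in\operatorname{spec}X_j}(\lambda'-\lambda).$$
This is a product of resultants, hence a real polynomial in the entries of the blocks. We claim that
$$G_n(z)\propto\int R\ \prod_j z^{\ell(X_j)}e^{-\|X_j\|^2/2}\,dX_j,\tag{3}$$
with no absolute value on $R$.

Consider the map $(O,T)\mapsto M=OTO^{\mathsf T}$, where $O\in O(n)$ and $T\in\mathcal T$. We identify $(O,T)$ with $(Ok,k^{\mathsf T}Tk)$ for $k$ in the group $K$ of block diagonal orthogonal matrices. The domain then has dimension $n^2$, and carries the invariant measure on $O(n)/K$ times Lebesgue measure on $\mathcal T$.

*The Jacobian.* Transversally to $K$, write $O^{\mathsf T}dO=A-A^{\mathsf T}$ with $A$ strictly block lower triangular. Then
$$O^{\mathsf T}dM\,O=dT+[A-A^{\mathsf T},T]\equiv AT-TA\pmod{\mathcal T}.$$
For $j>i$, the $(j,i)$ block of $AT-TA$ is $A_{ji}X_i-X_jA_{ji}$, plus terms involving blocks of $A$ farther from the diagonal. So the differential is block triangular. The map $Y\mapsto YX_i-X_jY$ has eigenvalues $\lambda-\lambda'$ with $\lambda\in\operatorname{spec}X_i$ and $\lambda'\in\operatorname{spec}X_j$. Hence the absolute Jacobian is a constant times $|R|$.

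*The preimages.* Almost every $M$ has simple spectrum. Its preimages correspond to its flags of invariant subspaces of dimensions $2,4,\dots,2m$. These correspond to the ordered splittings of its spectrum into $m$ conjugation-invariant pairs and, if $n$ is odd, a final singleton. Reordering the pairs does not change $R$. We show that
$$\sum_{\text{unordered splittings}}\operatorname{sgn}R=1.$$

Each non-real eigenvalue must be paired with its conjugate, and the factors of $R$ involving non-real eigenvalues have positive product. So only the real eigenvalues matter. If there is at most one, the assertion is clear. Otherwise let $a<a'$ be the two smallest.

- If $a$ and $a'$ lie in different blocks, exchange them. This reverses the factor $\pm(a'-a)$ and preserves the sign of every other real factor. These splittings therefore cancel in pairs.
- If $\{a,a'\}$ is a block, it contributes the factors $(\lambda-a)(\lambda-a')>0$. Delete it and use induction.

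Thus $\operatorname{sgn}R$ sums to $m!$ over the preimages of almost every $M$. Apply the change-of-variables formula with multiplicities,
$$\int h\,|\mathrm{Jacobian}|=\int\sum_{\text{preimages of }M}h\ dM,$$
to $h=\operatorname{sgn}(R)\,z^{\ell(T)}e^{-\|T\|^2/2}$. Integrating out $O$ and the off-diagonal blocks of $T$ gives (3).

### Step 2. Integrate over the traces of the blocks

Write a $2\times2$ block as
$$X=\begin{pmatrix}t+x&y+b\\ y-b&t-x\end{pmatrix}.$$
Its eigenvalues are $t\pm u$, where $u^2=x^2+y^2-b^2$. We take $u$ on the positive real or positive imaginary axis, ignoring the null set $u=0$. Then
$$\tfrac12\|X\|^2=\tfrac12(t-u)^2+\tfrac12(t+u)^2+2b^2 .$$

List the eigenvalues of all the blocks as
$$w=(t_1-u_1,\ t_1+u_1,\ \dots,\ t_m-u_m,\ t_m+u_m,\ [t_{m+1}]),$$
where the bracketed entry $t_{m+1}=X_{m+1}$ is present only for odd $n$. Define
$$\Delta(w)=\prod_{i<j}(w_j-w_i),\qquad W(w)=\Delta(w)\,e^{-\sum_i w_i^2/2},\qquad F(u)=\int_{\mathbb R^{m+\varepsilon}}W(w)\,dt .$$
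Since $\Delta(w)=R\prod_j2u_j$, formula (3) becomes
$$G_n(z)\propto\int F(u)\prod_{j=1}^m z^{\mathbf 1[u_j\notin\mathbb R]}\,e^{-2b_j^2}\,\frac{dx_j\,dy_j\,db_j}{u_j}.\tag{4}$$

We compute $F$ by Fourier transform. The transform $\widehat W(\eta)=\int_{\mathbb R^n}W(w)e^{-iw\cdot\eta}dw$ equals $e^{-|\eta|^2/2}$ times a nonzero antisymmetric polynomial of degree at most $\deg\Delta$. Such a polynomial is a multiple of $\Delta$, so $\widehat W\propto W$.

Take $\eta=(-\xi_1,\xi_1,\dots,-\xi_m,\xi_m,[0])$, so that $w\cdot\eta=2u\cdot\xi$. Then
$$\int_{\mathbb R^m}F(u)\,e^{-2iu\cdot\xi}\,du\ \propto\ \widehat W(\eta)\ \propto\ W(\eta)\ \propto\ D(\xi)\prod_j\xi_je^{-\xi_j^2}.$$
The right side is odd in each $\xi_j$, so Fourier inversion gives
$$F(u)\propto\int_{\mathbb R^m}D(\xi)\prod_j2\xi_j\sin(2u_j\xi_j)\,e^{-\xi_j^2}\,d\xi .\tag{5}$$
Both sides are polynomials times $e^{-\sum u_j^2}$. Hence (5), proved for real $u$, holds for all complex $u$.

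### Step 3. Integrate over the rest of each block

Expand $D$ into monomials. By (5), $F$ is a finite sum of products of one-variable functions $-C'(u_j)$, where
$$C(u)=\int_{\mathbb R}\psi(\xi)\cos(2u\xi)\,d\xi$$
and $\psi$ is a monomial times $e^{-\xi^2}$. For each product, the integral (4) factors over the blocks. Each factor converges absolutely, because $C'(u)e^{-2b^2}/u$ is a polynomial times $e^{-x^2-y^2-b^2}$.

Consider one factor. For fixed $b$, polar coordinates turn $dx\,dy$ into $\pi\,d(u^2)=2\pi u\,du$. As the radius increases, $u$ runs from $i|b|$ to $0$ with weight $z$, and then from $0$ to $+\infty$ with weight $1$. The weight $e^{-2b^2}$ makes $b$ a centred Gaussian of variance $\frac14$, so
$$\mathbb E\cosh(2b\xi)-1=e^{\xi^2/2}-1=g(\xi).\tag{6}$$
Since $C(+\infty)=0$, the factor is an absolute constant times
$$-z\,\mathbb E\int_{i|b|}^0C'(u)\,du-\int_0^\infty C'(u)\,du=z\big(\mathbb E\,C(i|b|)-C(0)\big)+C(0)=\int_{\mathbb R}\psi\,(1+zg)\,d\xi .$$

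So the integration in (4) replaces each $2\xi_j\sin(2u_j\xi_j)$ in (5) by $1+zg(\xi_j)$. This is (2), and $G_n(1)=1$ shows that $c_n>0$. ∎

## 3. Proof of Theorem A

**The constant.** The weight on each variable in (2) is $e^{-\xi^2}$ at $z=0$ and $e^{-\xi^2/2}$ at $z=1$. The polynomial $D$ is homogeneous, with $\deg D+m=n(n-1)/2$. Rescaling $\xi$ by $\sqrt2$ gives
$$G_n(0)=2^{-n(n-1)/4}\,G_n(1)=2^{-n(n-1)/4}.\tag{7}$$

**The matrix.** Write $\langle f\rangle=\pi^{-1/2}\int_{\mathbb R}f(\xi)e^{-\xi^2}d\xi$. The Hermite polynomials are defined by $\sum_jH_j(\xi)s^j/j!=e^{2s\xi-s^2}$. They satisfy
$$\langle H_jH_k\rangle=2^jj!\,\delta_{jk},\qquad 2\xi H_j=H_{j+1}+2jH_{j-1},\qquad H_{2\beta}(0)=(-1)^\beta\frac{(2\beta)!}{\beta!}.$$
Put $P_\alpha=H_{2\alpha}/(2\alpha)!$ and $Q_\beta=H_{2\beta}/4^\beta$, so that $\langle P_\alpha Q_\beta\rangle=\delta_{\alpha\beta}$. We claim that
$$\varrho^{\rm even}_{\alpha\beta}=\langle g\,P_\alpha Q_\beta\rangle\qquad(\alpha,\beta\ge0).\tag{8}$$

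Compare coefficients of $s^jt^k$ in the Gaussian integral
$$\big\langle e^{2s\xi-s^2}e^{2t\xi-t^2}e^{2y\xi}\big\rangle=e^{y^2+2sy+2t(s+y)}.$$
Writing $[s^j]$ for the coefficient of $s^j$, we get
$$\Big\langle\frac{H_j}{j!}\,\frac{H_k}{2^k}\,e^{2y\xi}\Big\rangle=e^{y^2}\,[s^j]\,(s+y)^ke^{2sy}=y^{k-j}e^{y^2}L_j^{k-j}(-2y^2).\tag{9}$$
The Hermite recurrence gives
$$2\xi P_\alpha=(2\alpha+1)\frac{H_{2\alpha+1}}{(2\alpha+1)!}+2\,\frac{H_{2\alpha-1}}{(2\alpha-1)!},$$
with the last term absent for $\alpha=0$. By (9), the definition of $\varrho^{\rm even}$ therefore reads
$$\varrho^{\rm even}_{\alpha\beta}=\int_0^\infty\operatorname{erfc}(y\sqrt2)\,\big\langle2\xi P_\alpha Q_\beta\,e^{2y\xi}\big\rangle\,dy .$$
Since $\xi P_\alpha Q_\beta$ is odd, we may replace $e^{2y\xi}$ by $\sinh(2y\xi)$. For the Gaussian $b$ in (6) we have $\operatorname{erfc}(y\sqrt2)=\mathbb P(|b|>y)$, so
$$\int_0^\infty\operatorname{erfc}(y\sqrt2)\,2\xi\sinh(2y\xi)\,dy=\mathbb E\cosh(2b\xi)-1=g(\xi).$$
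This integrand is nonnegative and $\langle g\,|P_\alpha Q_\beta|\rangle<\infty$. Fubini's theorem now gives (8).

To treat both parities together, put
$$\widetilde Q_\beta=Q_\beta-\varepsilon\,\frac{Q_\beta(0)}{Q_m(0)}\,Q_m,\qquad\text{where}\quad\frac{Q_\beta(0)}{Q_m(0)}=(-4)^{m-\beta}\frac{m!}{(2m)!}\frac{(2\beta)!}{\beta!}.$$
By (8), the definition of $\varrho^{\rm odd}$, and $\langle P_\alpha Q_m\rangle=0$ for $\alpha<m$,
$$(I+z\varrho)_{\alpha\beta}=\big\langle(1+zg)\,P_\alpha\widetilde Q_\beta\big\rangle\qquad(0\le\alpha,\beta<m).\tag{10}$$

**The determinant.** For $\alpha<m$, $P_\alpha$ is a polynomial in $\xi^2$ of degree less than $m$. For $\beta<m$, $\widetilde Q_\beta$ is $\xi^{2\varepsilon}$ times such a polynomial, since it vanishes at $0$ when $\varepsilon=1$. By Vandermonde's formula, $\det[P_\alpha(\xi_j)]\det[\widetilde Q_\beta(\xi_j)]$ is a constant multiple of $D(\xi)$.

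Andréief's identity, which follows by expanding both determinants, states that
$$\det\Big[\int f_\alpha h_\beta\,d\kappa\Big]=\frac1{m!}\int\det[f_\alpha(\xi_j)]\,\det[h_\beta(\xi_j)]\,d\kappa^{\otimes m}.$$
Applied to (10), it shows that $\det(I+z\varrho)$ is a constant multiple of the integral in (2), hence of $G_n(z)$. Setting $z=0$ and using (7) gives
$$G_n(z)=2^{-n(n-1)/4}\det(I+z\varrho).\qquad∎$$

As a check in each parity, (2) gives
$$G_4(z)=\tfrac18+\Big(\tfrac{11\sqrt2}{16}-\tfrac14\Big)z+\Big(\tfrac98-\tfrac{11\sqrt2}{16}\Big)z^2,$$
$$G_5(z)=\tfrac1{32}+\Big(\tfrac{13\sqrt2}{32}-\tfrac1{16}\Big)z+\Big(\tfrac{33}{32}-\tfrac{13\sqrt2}{32}\Big)z^2,$$
in agreement with Edelman's values [E].

## 4. Proof of Theorem B

Write $u_j=u(x_j)$ and $v_j=v(x_j)$. Let $Y$ be the list $u_1,v_1,\dots,u_\ell,v_\ell$, and let $Y_j$ be this list with the $j$th pair removed. For $a,b\in\mathbb C^n$ define
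$$I_\ell=\frac1{\ell!}\int[Y]\,d\nu^{\otimes\ell},\qquad J_\ell(a,b)=\frac1{\ell!}\int[a,b,Y]\,d\nu^{\otimes\ell},$$
with $I_0=1$ and $J_0(a,b)=[a,b]=a^{\mathsf T}\mu b$.

The bracket is multilinear and alternating. It therefore depends on each pair $u_j,v_j$ linearly through $v_ju_j^{\mathsf T}-u_jv_j^{\mathsf T}$, so these integrals converge absolutely.

Put $T=N\mu$. By the definition of $N$, for any vector $a$ and any matrix $S$,
$$\int\big([a,v]\,u-[a,u]\,v\big)\,d\nu=Ta,\qquad\int\big([Su,v]-[Sv,u]\big)\,d\nu=\operatorname{tr}(ST).\tag{11}$$

Expand the Pfaffian along its first row:
$$[a,b,Y]=[a,b]\,[Y]-\sum_{j=1}^\ell\Big[\,[a,v_j]\,u_j-[a,u_j]\,v_j\,,\ b,\ Y_j\Big].$$
Integrating, with the first formula in (11), gives
$$J_\ell(a,b)=[a,b]\,I_\ell-J_{\ell-1}(Ta,b).$$
By iteration,
$$J_{\ell-1}(a,b)=\sum_{r=1}^{\ell}(-1)^{r-1}\,[T^{r-1}a,b]\,I_{\ell-r}.$$
Since $J_{\ell-1}$ is antisymmetric, the second formula in (11) gives
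$$\ell I_\ell=\frac12\int\big(J_{\ell-1}(u,v)-J_{\ell-1}(v,u)\big)\,d\nu=\sum_{r=1}^\ell(-1)^{r-1}p_r\,I_{\ell-r},$$
where $p_r=\frac12\operatorname{tr}T^r=\frac12\operatorname{tr}(\mu N)^r$.

This is Newton's recursion. Differentiating (1) in $z$ shows that $\mathcal F_\ell$ satisfies the same recursion, and $\mathcal F_0=1=I_0$. Hence $I_\ell=\mathcal F_\ell(p_1,\dots,p_\ell)$ for all $\ell$. ∎
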